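\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\PG}{{\mathrm{PG}}}
\newcommand{\PSL}{{\mathrm{PSL}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\V}{{\mathcal{V}}}
\newcommand{\bu}{{\mathbf{u}}}

\newenvironment{pf}{\begin{trivlist}
\item[\hskip \labelsep {\bfseries Proof}]}{\hfill$\square$\end{trivlist}}

\begin{document}

\title{The Redundancy of Abelian $p$-Group Codes\\ and the Optimality of Codes from Ovoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sphere-packing bound says that a long $q$-ary code of length $n$ and minimum distance $d$ needs about $\lfloor (d-1)/2\rfloor\log_q n$ check symbols. Over large alphabets, the known codes of large distance use almost twice as many. This paper shows that the factor two is unavoidable for codes with a translation group. Let $q$ be a power of a prime $p$ and let $4\le d\le p+1$. It is proved that a linear code over $\gf(q)$ with minimum distance $d$, admitting an abelian $p$-group with an orbit of size $n$, has redundancy at least
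$1+\left(d-3+\frac{1}{d-2}\right)\log_q n$.
Hence extended BCH codes are optimal in this class to within $\log_q n$ check symbols. For $d=4$ the bound is met by the duals of the subfield codes of the elliptic quadric codes, and for $d=5$ by their cubic analogues. The range of $d$ cannot be enlarged, but a version for larger distances is given. The proof uses a construction of large ideals of small nilpotency index in a commutative algebra.
\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime and $q=p^h$. The \emph{redundancy} of a linear code $\C\subseteq\gf(q)^N$ is $r=N-\dim\C$. Its \emph{minimum distance} is the least weight of a nonzero codeword, and is infinite for the zero code. An \emph{automorphism} of $\C$ is a monomial matrix that preserves $\C$. A group of automorphisms permutes the $N$ coordinates, and its \emph{orbits} always refer to this action.

Let $Q=p^m$, and choose $a\in\gf(Q)$ so that $x^2+x+a$ is irreducible. The elliptic quadric
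\begin{equation}\label{eqn-quadric}
\V=\{(0,0,1,0)\}\cup\{(x,y,x^2+xy+ay^2,1):x,y\in\gf(Q)\}
\end{equation}
is the classical ovoid of $\PG(3,Q)$. Taken as columns, its points generate an ovoid code $\C_\V$. Ding and Heng \cite{DH} determined the weight distribution of the subfield code $\C_\V^{(p)}$. They also showed that its dual has parameters
$$[p^{2m}+1,\ p^{2m}-3m,\ 4]$$
and is distance-optimal by the sphere-packing bound. Two questions arise.
\begin{itemize}
\item The sphere-packing bound asks for only about $2m$ check symbols. Are $3m+1$ needed?
\item Do codes of the same kind come close to the sphere-packing bound at larger distances?
\end{itemize}

Both belong to an old problem, that of finding the least redundancy of a $q$-ary code of fixed distance $d$ and large length $n$. The sphere-packing bound gives
$$r\ge\lfloor (d-1)/2\rfloor\log_q n-O_{q,d}(1),$$
while extended BCH codes have $r\le 1+(d-2)\lceil\log_q n\rceil$. For $q\ge d-1$, the best published constructions lower the coefficient $d-2$ by at most one (see Section \ref{sec-history}).

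The codes from elliptic quadrics and the extended BCH codes share one feature. Both are invariant under a group of translations, which is an abelian $p$-group. The purpose of this paper is to determine how small the redundancy of such a code can be. The main result is the following.

\begin{theorem}\label{th-main}
Let $4\le d\le p+1$. Let $\C$ be a linear code over $\gf(q)$ with redundancy $r$ and minimum distance at least $d$. Suppose that an abelian $p$-group of automorphisms of $\C$ has an orbit of size $n$, and put $\kappa=\lceil\log_q n\rceil$. Then
\begin{equation}\label{eqn-main}
r\ \ge\ 1+(d-3)\kappa+\left\lceil\frac{\kappa}{d-2}\right\rceil .
\end{equation}
\end{theorem}

The bound holds at every length, and nothing is assumed about the form or the degree of the parity checks. It covers the following codes over $\gf(q)$, among others:
\begin{itemize}
\item all ideals in group algebras of abelian $p$-groups;
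\item all affine-invariant codes of length $p^m$;
\item all codes of length $p^m+1$ invariant under $\PSL(2,p^m)$ acting on the projective line.
\end{itemize}

Within this class, Theorem \ref{th-main} answers both questions. For odd $p$, the $3m+1$ check symbols of $\C_\V^{(p)\perp}$ are exactly what is needed. For $5\le d\le p+1$, no long code approaches the sphere-packing bound. The best coefficient of $\log_q n$ is $3/2$ for $d=4$ and $7/3$ for $d=5$, and it lies in the interval $(d-3,d-2]$ throughout the range. The problem for codes without symmetry is not settled here.

\section{Group codes and their properties}

\subsection{Definition and basic properties}

Let $G$ be a finite abelian $p$-group. An \emph{abelian $p$-group code} is an ideal $I$ of the group algebra $\gf(q)[G]$. The weight of $\sum_g c_g g$ is the number of nonzero coefficients $c_g$. We first reduce Theorem \ref{th-main} to such codes.

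\begin{lemma}\label{lem-reduction}
Let $\C$ be a linear code over $\gf(q)$ with redundancy $r$ and minimum distance at least $d$. Let $H$ be an abelian $p$-group of automorphisms of $\C$ with an orbit of size $n$. Then there is an abelian $p$-group code over $\gf(q)$ of length $n$, redundancy at most $r$ and minimum distance at least $d$.
\end{lemma}

\begin{pf}
Choose a coordinate in the orbit. Let $\bu$ be the corresponding unit vector, and let $H_0$ be the stabiliser of this coordinate. An element of $H_0$ multiplies $\bu$ by an element of $\gf(q)^*$ of $p$-power order, and therefore fixes $\bu$. Put $G=H/H_0$. The vectors $\bu g$ with $g\in G$ are well defined, and they are nonzero multiples of $n$ distinct unit vectors. Hence the linear map
$$\varphi:\ \sum_{g\in G}c_g g\ \longmapsto\ \sum_{g\in G}c_g\,\bu g$$
preserves weights. It also commutes with the action of $H$. Thus $\varphi^{-1}(\C)$ is an ideal with the required parameters.
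\end{pf}

\subsection{The syndrome algebra}\label{sec-syndrome}

All algebras in this paper are commutative, associative and finite-dimensional, but they need not have an identity. Ideals are required to be subspaces. For a subspace $U$ of an algebra, $U^j$ denotes the span of all products of $j$ elements of $U$.

Let $I$ be a proper ideal of $\gf(q)[G]$. The augmentation ideal is generated by the commuting nilpotent elements $g-1$. It is therefore nilpotent, and it is the only maximal ideal. Consequently
$$R=\gf(q)[G]/I=\gf(q)\oplus A,$$
where $A$ is a nilpotent algebra. The redundancy of $I$ is $1+\dim A$. The minimum distance will be used only through the next lemma.

\begin{lemma}\label{lem-power}
Let $1\le M\le p-1$, and suppose that $I$ has minimum distance at least $M+2$. Then $(g-1)^M\ne0$ in $R$ for every $g\in G\setminus\{1\}$. In particular, $G$ may be regarded as a subgroup of $1+A$.
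\end{lemma}

\begin{pf}
The order of $g$ is at least $p$, so $1,g,\ldots,g^M$ are distinct. Thus $(g-1)^M$ is a nonzero element of $\gf(q)[G]$ of weight at most $M+1$. It cannot lie in $I$.
\end{pf}

\begin{lemma}\label{lem-index}
Let $G$ be a subgroup of $1+A$ and let $J$ be an ideal of $A$. Then $G\cap(1+J)$ is a subgroup of $G$ of index at most $q^{\dim (A/J)}$.
\end{lemma}

\begin{pf}
It is the kernel of the natural homomorphism from $G$ to the group $1+A/J$.
\end{pf}

\subsection{Earlier work and remarks}\label{sec-history}

For unrestricted codes, Dumer \cite{Dumer88,Dumer95} obtained the coefficients $7/3$ for $d=5$ and $3$ for $d=6$. Yekhanin and Dumer \cite{YD} obtained $d-3+1/(d-2)$ for every $d$, by replacing one BCH check with a norm. The same number appears in (\ref{eqn-main}) as a lower bound. Their codes are in general not translation-invariant, so they do not show that (\ref{eqn-main}) is sharp. Recently Yekhanin \cite{Yekhanin} reached $d-3$ with nonlinear codes, which matches the sphere-packing coefficient for $d=4$ and $d=5$.

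Much less is known about lower bounds. For linear codes with $q>2$ and $d=4$, the theorem of Ellenberg and Gijswijt \cite{EG} gives a coefficient slightly above $1$, about $1.084$ for $q=3$ (see \cite[Proposition 1.3]{Yekhanin}). Abelian $p$-group codes have been studied since the work of Berman \cite{Berman}. The general inequality $d\cdot\dim I\ge |G|$ for nonzero group codes \cite{BWZ} bounds their dimension from below, whereas Theorem \ref{th-main} bounds it from above. We know of no earlier bound for this class whose coefficient exceeds the sphere-packing one by a term linear in $d$.

Our algebraic tool, Theorem \ref{th-ideals}, is related to Eggert's conjecture \cite{Eggert} on $p$-th powers in a nilpotent algebra. Bergman \cite{Bergman} proposed versions of that conjecture for other exponents, and Asgharzadeh and Mahdavi \cite{AM} recently gave a proof of it that uses derivations. We need a different statement, which provides ideals defined over the finite ground field for exponents smaller than $p$, and we prove it directly. The idea of differentiating a relation satisfied by a generic element goes back to Gordan and Noether \cite{GN}. A form of it for graded Gorenstein algebras appears in \cite{BFP}, and Lemma \ref{lem-key} is an ungraded variant. The search for a subgroup that acts with small degree is in the spirit of Thompson's replacement theorem \cite{Thompson}.

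\section{Auxiliary results}

This section collects three standard facts. The first is Chevalley's theorem.

\begin{lemma}\label{lem-chevalley}\cite[Chapter 6]{LN}
Let $f_1,\ldots,f_u$ be homogeneous polynomials of degree $M\ge1$ in $k$ variables over a finite field. If $k>Mu$, they have a nontrivial common zero over that field.
\end{lemma}

\begin{lemma}\label{lem-monotone}
Let $T$ be a linear operator on a finite-dimensional space $B$. Then the numbers $\dim(T^iB/T^{i+1}B)$, $i\ge0$, form a nonincreasing sequence.
\end{lemma}

\begin{pf}
The operator $T$ maps each of these quotients onto the next one.
\end{pf}

For a vector space $U$ over a field $F$ and a commutative ring $K\supseteq F$, write $U_K=U\otimes_FK$. The next lemma removes indeterminates. It is valid for finite $F$ as well.

\begin{lemma}\label{lem-special}
Let $A$ be an algebra over $F$, let $U$ be a subspace of $A$, and let $K$ be a field of rational functions over $F$ in finitely many variables. Let $J$ be an ideal of $A_K$ with $J^M\subseteq U_K$. Then $A$ has an ideal $\bar J$ with $\dim_F\bar J=\dim_KJ$ and $\bar J^M\subseteq U$.
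\end{lemma}

\begin{pf}
By induction on the number of variables, we may assume that $K=F(t)$. Let $O$ be the ring of rational functions with no pole at $t=0$, and put $\Lambda=J\cap A_O$. Since $O$ is a principal ideal domain, $\Lambda$ is a free $O$-module of rank $\dim_KJ$. Moreover, $\Lambda\cap tA_O=t\Lambda$. Hence the image $\bar J$ of $\Lambda$ in $A_O/tA_O=A$ has dimension $\dim_KJ$. It is an ideal because $A\Lambda\subseteq\Lambda$. A product of $M$ elements of $\Lambda$ lies in $U_K\cap A_O=U_O$, so $\bar J^M\subseteq U$.
\end{pf}

\section{Large ideals of small nilpotency index}

In this section $F$ is any field, and $A$ is a nilpotent algebra over $F$ with basis $e_1,\ldots,e_\nu$. Its \emph{socle} is the ideal
$$S=\{x\in A: xA=0\}.$$
The socle is defined by the linear equations $e_ix=0$. Hence the socle of $A_K$ is $S_K$ for every extension field $K$. We write $K\oplus A_K$ for $A_K$ with an identity adjoined.

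\subsection{Powers of a generic element}

Let $K$ be a field of rational functions over $F$ whose variables include $t_1,\ldots,t_\nu$, and put
$$\ell=t_1e_1+\cdots+t_\nu e_\nu\in A_K.$$
Let $\partial_i=\partial/\partial t_i$ act on the coefficients with respect to the basis $1,e_1,\ldots,e_\nu$. The structure constants lie in $F$, so $\partial_i$ is a derivation of $K\oplus A_K$. It preserves $A_K$ and $S_K$, and $\partial_i\ell=e_i$.

The following lemma allows us to trade factors $\ell$ for other factors, one at a time.

\begin{lemma}\label{lem-key}
Let $L\ge0$ be an integer with $L!\ne0$ in $F$. Let $f\in K\oplus A_K$ satisfy $\partial_if=0$ for all $i$, and put
$$W=\{y\in A_K: f\ell^Ly\in S_K\}.$$
Then $f\ell^{L+1-j}W^j\subseteq S_K$ for $1\le j\le L+1$.
\end{lemma}

\begin{pf}
The case $j=1$ is the definition of $W$. Assume the claim for some $j\le L$, and put $b=L+1-j$. Then $1\le b\le L$, so $b\neq 0$ in $F$. Let $y_1,\ldots,y_j,y\in W$. Applying $\partial_i$ to $f\ell^by_1\cdots y_j\in S_K$ gives
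$$b\,e_if\ell^{b-1}y_1\cdots y_j+\sum_{u=1}^{j}(\partial_iy_u)\,f\ell^b\prod_{v\ne u}y_v\ \in\ S_K.$$
Multiply by $y$. As $yS_K=0$, we obtain
\begin{equation}\label{eqn-derivative}
b\,e_if\ell^{b-1}y_1\cdots y_j\,y+\sum_{u=1}^{j}(\partial_iy_u)\Big(f\ell^b\,y\prod_{v\ne u}y_v\Big)=0.
\end{equation}
Each expression in large parentheses lies in $f\ell^bW^j\subseteq S_K$, and $\partial_iy_u\in A_K$. So every term of the sum in (\ref{eqn-derivative}) vanishes. It follows that the element $f\ell^{b-1}y_1\cdots y_j\,y$ of $A_K$ is annihilated by every $e_i$. It therefore lies in $S_K$, which is the claim for $j+1$.
\end{pf}

\subsection{Construction of the ideals}

We now apply Lemma \ref{lem-key} to a sequence of independent generic elements. In this way no exponent larger than $M-1$ is ever differentiated.

\begin{theorem}\label{th-ideals}
Let $M\ge2$ be an integer with $(M-1)!\ne0$ in $F$. Then $A$ has ideals $J$ and $J'$ such that
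$$J^M\subseteq S,\qquad (J')^M=0,$$
and
\begin{equation}\label{eqn-ideals}
(M-1)\dim(A/J')+\dim(A/J)+\dim S\ \le\ \dim A.
\end{equation}
\end{theorem}

\begin{pf}
Choose $\rho\ge1$ with $A^\rho=0$. Let $K$ be the field of rational functions over $F$ in the variables $t_{a,i}$, where $0\le a<\rho$ and $1\le i\le\nu$. By Lemma \ref{lem-special}, applied with $U=S$ and with $U=0$, it suffices to find the two ideals in $A_K$. Put
$$\ell_a=\sum_{i=1}^{\nu}t_{a,i}e_i,\qquad \pi_0=1,\qquad \pi_{a+1}=\pi_a\ell_a\qquad(0\le a<\rho).$$
Note that $\pi_\rho=0$. For $L\in\{M-2,M-1\}$, define the ideals
$$W_{a,L}=\{y\in A_K:\pi_a^M\ell_a^Ly\in S_K\},\qquad J_L=\sum_{a=0}^{\rho-1}\pi_aW_{a,L}.$$
We show that $J=J_{M-1}$ and $J'=J_{M-2}$ have the required properties.

\begin{enumerate}
\item \emph{The products.} The space $J_L^M$ is spanned by the products
$$x=(\pi_{a_1}y_1)\cdots(\pi_{a_M}y_M),\qquad y_u\in W_{a_u,L}.$$
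Let $a$ be the least of the indices $a_u$. Order the factors so that $a_u=a$ exactly for $1\le u\le j$. Each of the other $M-j$ factors lies in $\pi_a\ell_aA_K$. Hence $x$ is a multiple, by an element of $K\oplus A_K$, of
$$x_0=\pi_a^M\ell_a^{M-j}y_1\cdots y_j.$$
The element $\pi_a^M$ does not involve $t_{a,1},\ldots,t_{a,\nu}$. So Lemma \ref{lem-key} applies with $\ell=\ell_a$ and $f=\pi_a^M$.

If $L=M-1$, the lemma gives $x_0\in S_K$. Thus $J_{M-1}^M\subseteq S_K$.

Let $L=M-2$. If $j\le M-1$, the lemma gives $\pi_a^M\ell_a^{M-1-j}y_1\cdots y_j\in S_K$, and multiplying by $\ell_a$ gives $x_0=0$. If $j=M$, it gives $\pi_a^My_1\cdots y_{M-1}\in S_K$, and multiplying by $y_M$ gives $x_0=0$. Thus $J_{M-2}^M=0$.

\item \emph{The codimensions.} Put
$$B_a=(\pi_a^MA_K+S_K)/S_K,\qquad b_{a,i}=\dim\left(\ell_a^iB_a/\ell_a^{i+1}B_a\right).$$
We have $B_0=A_K/S_K$, $B_{a+1}=\ell_a^MB_a$ and $B_\rho=0$. Therefore
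\begin{equation}\label{eqn-telescope}
\sum_{a=0}^{\rho-1}\sum_{i=0}^{M-1}b_{a,i}=\dim A-\dim S.
\end{equation}
Multiplication by $\pi_a^M\ell_a^L$ maps $A_K$ onto $\ell_a^LB_a/\ell_a^{L+1}B_a$. An element $y$ lies in the kernel if and only if $\pi_a^M\ell_a^L(y-\ell_az)\in S_K$ for some $z\in A_K$. So the kernel is $W_{a,L}+\ell_aA_K$, and
$$\dim\big(A_K/(W_{a,L}+\ell_aA_K)\big)=b_{a,L}.$$
Multiplication by $\pi_a$ maps this last quotient onto
$$(\pi_aA_K+J_L)/(\pi_{a+1}A_K+J_L).$$
The spaces $\pi_aA_K+J_L$ decrease from $A_K$ to $J_L$. Hence
\begin{equation}\label{eqn-codim}
\dim(A_K/J_L)\le\sum_{a=0}^{\rho-1}b_{a,L}.
\end{equation}
By Lemma \ref{lem-monotone},
$$(M-1)\,b_{a,M-2}+b_{a,M-1}\le\sum_{i=0}^{M-1}b_{a,i}.$$
Summing over $a$ and using (\ref{eqn-telescope}) and (\ref{eqn-codim}) gives (\ref{eqn-ideals}).
\end{enumerate}
This proves the theorem.
\end{pf}

\section{The redundancy of abelian $p$-group codes}

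We treat the distances up to $p+1$ first. The larger distances are then reduced to this case.

\subsection{The case $d\le p+1$}

We now prove Theorem \ref{th-main}.

\begin{pf}
By Lemma \ref{lem-reduction}, we may assume that $\C$ is an ideal of $\gf(q)[G]$, where $G$ is an abelian $p$-group of order $n$. Let $A$ be the nilpotent algebra of Section \ref{sec-syndrome}, so that $r=1+\dim A$. Put $M=d-2$. Then $2\le M\le p-1$. By Lemma \ref{lem-power}, $G$ is a subgroup of $1+A$ and
\begin{equation}\label{eqn-nonzero}
(g-1)^M\ne0\quad\mbox{for all }g\in G\setminus\{1\}.
\end{equation}
Let $J$ and $J'$ be the ideals of Theorem \ref{th-ideals}, and put
$$c=\dim(A/J),\qquad c'=\dim(A/J'),\qquad s=\dim S.$$

Since $(J')^M=0$, it follows from (\ref{eqn-nonzero}) that $G\cap(1+J')=\{1\}$. Lemma \ref{lem-index} gives $n\le q^{c'}$, that is,
\begin{equation}\label{eqn-first}
c'\ge\kappa.
\end{equation}

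Next let $G_1=G\cap(1+J)$. Since $J^M\subseteq S$, we have $J^{M+1}=0$. As $p\ge M+1$, every $g\in G_1$ satisfies $g^p-1=(g-1)^p=0$. So $G_1$ is elementary abelian. Let $g_1,\ldots,g_k$ be a basis of $G_1$. For $g=g_1^{x_1}\cdots g_k^{x_k}$ with $x_i\in\gf(p)$, we have
$$g-1\equiv\sum_{i=1}^kx_i(g_i-1)\pmod{J^2}.$$
Using $J^{M+1}=0$ again, we get
$$(g-1)^M=\Big(\sum_{i=1}^kx_i(g_i-1)\Big)^M.$$
The right-hand side is a form of degree $M$ in $x_1,\ldots,x_k$ with coefficients in $S$. With respect to a basis of $S$ over $\gf(p)$, it is a system of $hs$ forms of degree $M$ over $\gf(p)$. By (\ref{eqn-nonzero}), this system has no nontrivial zero. Lemma \ref{lem-chevalley} gives $k\le Mhs$, and so $|G_1|\le q^{Ms}$. By Lemma \ref{lem-index}, $n\le q^{c+Ms}$. Hence
\begin{equation}\label{eqn-second}
\kappa\le c+Ms\le M(c+s).
\end{equation}

Combining (\ref{eqn-ideals}), (\ref{eqn-first}) and (\ref{eqn-second}), we arrive at
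$$r=1+\dim A\ge1+(M-1)c'+(c+s)\ge1+(M-1)\kappa+\left\lceil\frac{\kappa}{M}\right\rceil .$$
This is (\ref{eqn-main}).
\end{pf}

For $\kappa=1$, inequality (\ref{eqn-main}) is the Singleton bound. The duals of the elliptic quadric codes are almost-MDS, that is, they have $r=d$, and their translation groups have an orbit of size $q^2$. The next corollary shows that this is special to distance four.

\begin{corollary}
Let $\C$ be an almost-MDS code over $\gf(q)$ with minimum distance $d$, where $5\le d\le p+1$. Then every orbit of an abelian $p$-group of automorphisms of $\C$ has size at most $q$.
\end{corollary}

\begin{pf}
Otherwise $\kappa\ge2$, and (\ref{eqn-main}) gives $d=r\ge2d-4$, a contradiction.
\end{pf}

The argument for distance-optimality in \cite{DH} is also special to distance four.

\begin{corollary}
Let $5\le d\le p+1$ and $t=\lfloor d/2\rfloor$. If an abelian $p$-group code over $\gf(q)$ has parameters $[n,n-r,d]$ with $n\ge q^{(d-2)(t-1)}$, then the parameters $[n,n-r,d+1]$ satisfy the sphere-packing bound.
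\end{corollary}

\begin{pf}
Since $d\ge5$, we have $d-3\ge t$. By (\ref{eqn-main}),
$$q^r\ge q\,n^{t+1/(d-2)}\ge(qn)^t\ge\sum_{i=0}^t\binom ni(q-1)^i.$$
This is the sphere-packing bound for distance $d+1$.
\end{pf}

\subsection{The case $d>p+1$}

The extended BCH code of length $q^\kappa$ and designed distance $d$ consists of the words $(c_x)_{x\in\gf(q^\kappa)}$ over $\gf(q)$ with
\begin{equation}\label{eqn-bch}
\sum_xc_xx^j=0\qquad(0\le j\le d-2).
\end{equation}
It is invariant under translations and has minimum distance at least $d$. Its redundancy is at most $1+(d-2)\kappa$.

If $q=p$ and $d=p+2$, the check with $j=p$ follows from the check with $j=1$. The redundancy is then at most $1+(d-3)\kappa$, and (\ref{eqn-main}) fails. So the range of $d$ in Theorem \ref{th-main} cannot be enlarged. The following bound holds beyond that range.

\begin{theorem}\label{th-large}
Let $2\le M\le p-1$ and $a\ge0$. Let $\C$ be a linear code over $\gf(q)$ with redundancy $r$ and minimum distance greater than $(M+1)p^a$. Suppose that an abelian $p$-group of automorphisms of $\C$ has an orbit of size $n\ge p^a$, and put $\kappa_a=\lceil\log_q(n/p^a)\rceil$. Then
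$$r\ge p^a\left(1+(M-1)\kappa_a+\left\lceil\frac{\kappa_a}{M}\right\rceil\right).$$
\end{theorem}

\begin{pf}
We use induction on $a$. The case $a=0$ is Theorem \ref{th-main}. Let $a\ge1$. By Lemma \ref{lem-reduction}, we may assume that $\C$ is an ideal of $\gf(q)[G]$ with $|G|=n$. Put $R=\gf(q)[G]/\C$. Choose $g\in G$ of order $p$, and put
$$\tau=(g-1)^{p-1}=1+g+\cdots+g^{p-1}.$$
The rule $x\langle g\rangle\mapsto\tau x$, for $x\in G$, extends to a linear map from $\gf(q)[G/\langle g\rangle]$ to $\gf(q)[G]$. This map commutes with the action of $G$ and multiplies all weights by $p$. The preimage $\C'$ of $\C$ is therefore an abelian $p$-group code of length $n/p$, with minimum distance greater than $(M+1)p^{a-1}$ and redundancy $\dim(\tau R)$.

Since $(g-1)^p=0$, Lemma \ref{lem-monotone} gives
$$r=\sum_{i=0}^{p-1}\dim\big((g-1)^iR/(g-1)^{i+1}R\big)\ge p\dim(\tau R).$$
The induction hypothesis, applied to $\C'$, finishes the proof.
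\end{pf}

For example, let $q=p\ge5$ and $d=p^{a+1}+1$. The coefficient of $\log_pn$ in the sphere-packing bound is less than $p^{a+1}/2$. Theorem \ref{th-large} with $M=p-1$ gives the coefficient $\left(p-2+\frac1{p-1}\right)p^a$. The code (\ref{eqn-bch}) has coefficient at most $(p-1)p^a$, since the checks with $j$ a positive multiple of $p$ are redundant.

\section{Optimal codes from ovoids}

In this section we show that Theorem \ref{th-main} is sharp for $d=4$ and $d=5$. We begin with the codes of Ding and Heng.

\begin{theorem}\label{th-ovoid}
Let $p$ be odd and $m>1$. Consider all linear codes over $\gf(p)$ with minimum distance at least $4$ that admit an abelian $p$-group of automorphisms with an orbit of size $p^{2m}$. The least redundancy of such a code is $3m+1$, and it is attained by $\C_\V^{(p)\perp}$.
\end{theorem}

\begin{pf}
Theorem \ref{th-main} with $q=p$, $d=4$ and $\kappa=2m$ gives $r\ge3m+1$. By \cite{DH}, the code $\C_\V^{(p)\perp}$ has redundancy $3m+1$ and minimum distance $4$. It consists of the $\gf(p)$-linear relations among the vectors in (\ref{eqn-quadric}). The translation $(x,y)\mapsto(x+u,y+v)$ changes $x^2+xy+ay^2$ by an affine function of $(x,y)$. It is therefore induced by an invertible linear map of $\gf(p^m)^4$ that fixes $(0,0,1,0)$. Hence the translations preserve the code, and they form an abelian $p$-group with an orbit of size $p^{2m}$.
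\end{pf}

The construction has a version over every ground field, and also a cubic analogue. Let $Q=q^m$ and $M\in\{2,3\}$. Let $\D_M$ be the set of words $(c_x)_{x\in\gf(Q^M)}$ over $\gf(q)$ such that
\begin{equation}\label{eqn-tensor}
\sum_xc_x\prod_{i\in T}x^{Q^i}=0\qquad\mbox{for all }T\subseteq\{0,\ldots,M-1\}.
\end{equation}
These codes are not new. They are subfield subcodes of shortened twisted tensor product codes \cite{Betten}. The underlying points lie on an elliptic quadric for $M=2$. For $M=3$ they are given by the formula that defines the Desarguesian ovoid in $\PG(7,Q)$ when $Q$ is even \cite{Kantor}. Their optimality is the new part of the next theorem.

\begin{theorem}\label{th-tensor}
Let $M\in\{2,3\}$ and $p>M$. Then $\D_M$ is an abelian $p$-group code of length $q^{Mm}$ with minimum distance at least $M+2$. Its redundancy is $3m+1$ for $M=2$ and $7m+1$ for $M=3$. In both cases (\ref{eqn-main}) holds with equality for $d=M+2$.
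\end{theorem}

\begin{pf}
Let $P$ be the span over $\gf(Q^M)$ of the monomials in (\ref{eqn-tensor}). Since $(x+u)^{Q^i}=x^{Q^i}+u^{Q^i}$, the space $P$ is invariant under translations. So is $\D_M$.

Suppose that a codeword has support $\{x_0,x_1,\ldots,x_w\}$ with $w\le M$. The polynomial
$$\prod_{i=1}^{w}(x-x_i)^{Q^{i-1}}$$
lies in $P$ and vanishes at $x_1,\ldots,x_w$ but not at $x_0$. This contradicts (\ref{eqn-tensor}). Hence the minimum distance is at least $M+2$.

Raising the check for $T$ to the power $Q$ gives the check for a cyclic shift of $T$. For $M=2$, it therefore suffices to impose the checks for $1$, $x$ and $x^{1+Q}$. They take values in $\gf(q)$, $\gf(Q^2)$ and $\gf(Q)$, so $r\le1+2m+m$. For $M=3$, it suffices to impose those for $1$, $x$, $x^{1+Q}$ and $x^{1+Q+Q^2}$. They take values in $\gf(q)$, $\gf(Q^3)$, $\gf(Q^3)$ and $\gf(Q)$, so $r\le1+3m+3m+m$. Theorem \ref{th-main} with $\kappa=Mm$ gives the reverse inequalities.
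\end{pf}

Let $r(n)$ be the least redundancy of an abelian $p$-group code over $\gf(q)$ of length $n$ and minimum distance at least $d$. Put
$$\gamma(q,d)=\liminf_{n\to\infty}\frac{r(n)}{\log_qn},$$
where $n$ runs through the powers of $p$. Theorems \ref{th-main} and \ref{th-tensor}, together with the codes (\ref{eqn-bch}), give the following.

\begin{corollary}\label{cor-gamma}
We have $\gamma(q,4)=3/2$ for $p\ge3$ and $\gamma(q,5)=7/3$ for $p\ge5$. For $6\le d\le p+1$,
$$d-3+\frac1{d-2}\le\gamma(q,d)\le d-2.$$
\end{corollary}

Table \ref{tab-1} compares these values with the sphere-packing bound.

\begin{table}[ht]
\begin{center}
\caption{Coefficients of $\log_qn$ for abelian $p$-group codes with $d\le p+1$}\label{tab-1}
\begin{tabular}{cccl}\hline
$d$ & Sphere-packing bound & Theorem \ref{th-main} & Construction\\ \hline
$4$ & $1$ & $3/2$ & $3/2$ \ ($\D_2$)\\
$5$ & $2$ & $7/3$ & $7/3$ \ ($\D_3$)\\
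$\ge6$ & $\lfloor (d-1)/2\rfloor$ & $d-3+1/(d-2)$ & $d-2$ \ (BCH)\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{example}
The following cases illustrate the results.
\begin{enumerate}
\item Let $p=3$ and $m=2$. The $[82,75,4]$ code of \cite{DH} meets (\ref{eqn-main}) with $n=81$.
\item Let $q=5$ and $m=2$. Then $\D_3$ has length $15625$, redundancy $15$ and minimum distance at least $5$. No abelian $5$-group code over $\gf(5)$ with this length and distance has redundancy $14$.
\item Let $q=11$, $d=12$ and $n=11^{10}$. The sphere-packing bound, applied to the punctured code, gives $r\ge54$. Theorem \ref{th-main} gives $r\ge92$, and the extended BCH code has $r\le101$.
\end{enumerate}
\end{example}

\section{Concluding remarks}

For $4\le d\le p+1$, the least redundancy of an abelian $p$-group code of length $q^\kappa$ has been determined to within $\kappa$ check symbols. It has been determined exactly for $d=4$ with $\kappa$ even, and for $d=5$ with $\kappa$ divisible by $3$. As $d$ and $p$ grow, it tends to twice the value given by the sphere-packing bound.

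Corollary \ref{cor-gamma} shows that $\gamma(q,d)>d-3$ throughout this range. Hence the nonlinear codes of \cite{Yekhanin} have smaller redundancy than every sufficiently long abelian $p$-group code of the same length and distance. A linear construction that matches them must give up translation invariance.

Three problems are left open. The first is the exact value of $\gamma(q,d)$ for $d\ge6$. The second is whether a bound of the form $(d-O(1))\log_qn$ holds in large characteristic for non-abelian $p$-groups, and thus for all transitive codes whose length is a power of $p$. The proof of Lemma \ref{lem-key} depends on commutativity. The third is whether such a bound holds for all linear codes. The method of this paper needs nilpotency, and it gives nothing for cyclic codes of length prime to $p$.

\begin{thebibliography}{99}

\bibitem{AM} M. Asgharzadeh and E. Mahdavi, ``Eggert's formula,'' arXiv:2612.28571, 2026.

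\bibitem{Bergman} G. M. Bergman, ``Thoughts on Eggert's conjecture,'' arXiv:1206.0326, 2012.

\bibitem{Berman} S. D. Berman, ``On the theory of group codes,'' \emph{Kibernetika}, vol. 3, no. 1, pp. 31--39, 1967.

\bibitem{Betten} A. Betten, ``Twisted tensor product codes,'' \emph{Des. Codes Cryptogr.}, vol. 47, pp. 191--219, 2008.

\bibitem{BWZ} M. Borello, W. Willems, and G. Zini, ``On ideals in group algebras: an uncertainty principle and the Schur product,'' arXiv:2202.12621, 2022.

\bibitem{BFP} D. Bricalli, F. F. Favale, and G. P. Pirola, ``A theorem of Gordan and Noether via Gorenstein rings,'' arXiv:2201.07550, 2022.

\bibitem{DH} C. Ding and Z. Heng, ``The subfield codes of ovoid codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, no. 8, pp. 4715--4729, 2019.

\bibitem{Dumer88} I. Dumer, ``Nonbinary codes with distances 4, 5, and 6 of cardinality greater than the BCH codes,'' \emph{Probl. Peredachi Inf.}, vol. 24, no. 3, pp. 42--54, 1988.

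\bibitem{Dumer95} I. Dumer, ``Nonbinary double-error-correcting codes designed by means of algebraic varieties,'' \emph{IEEE Trans. Inf. Theory}, vol. 41, no. 6, pp. 1657--1666, 1995.

\bibitem{Eggert} N. H. Eggert, ``Quasi regular groups of finite commutative nilpotent algebras,'' \emph{Pacific J. Math.}, vol. 36, pp. 631--634, 1971.

\bibitem{EG} J. S. Ellenberg and D. Gijswijt, ``On large subsets of $\mathbb{F}_q^n$ with no three-term arithmetic progression,'' \emph{Ann. of Math.}, vol. 185, pp. 339--343, 2017.

\bibitem{GN} P. Gordan and M. Noether, ``Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet,'' \emph{Math. Ann.}, vol. 10, pp. 547--568, 1876.

\bibitem{Kantor} W. M. Kantor, ``Ovoids and translation planes,'' \emph{Canad. J. Math.}, vol. 34, pp. 1195--1207, 1982.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}. Cambridge: Cambridge University Press, 1997.

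\bibitem{Thompson} J. G. Thompson, ``A replacement theorem for $p$-groups and a conjecture,'' \emph{J. Algebra}, vol. 13, pp. 149--151, 1969.

\bibitem{Yekhanin} S. Yekhanin, ``Nonlinear fixed-distance codes via real lifts of moment configurations,'' arXiv:2610.19960, 2026.

\bibitem{YD} S. Yekhanin and I. Dumer, ``Long nonbinary codes exceeding the Gilbert--Varshamov bound for any fixed distance,'' \emph{IEEE Trans. Inf. Theory}, vol. 50, no. 10, pp. 2357--2362, 2004.

\end{thebibliography}

\end{document}
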